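\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}{\overline}

\begin{document}

\title[WKB asymptotics by bisection]{WKB asymptotics for locally $H^{-1}$ potentials by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Luki\'c--Wang on WKB asymptotics for Schr\"odinger operators with potentials in $\ell^p(H^{-1})$, including their bound on the Hausdorff dimension of the exceptional set of energies. The multilinear analysis of Christ--Kiselev is replaced by one linear recursive inequality for the Pr\"ufer variables. The only oscillatory integral estimate needed is an elementary $L^2$ bound.
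\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

For a half-line Schr\"odinger operator $-\frac{d^2}{dx^2}+V$ with a real decaying potential, one expects solutions at an energy $E=k^2$, $k>0$, to resemble the plane waves $e^{\pm ikx}$ far from the origin. For integrable $V$ this happens at every positive energy. Under slower decay, the phase $kx$ needs the WKB correction $-\frac1{2k}\int_0^xV$, and some energies have to be excluded. Decay will be measured in the spaces $\ell^p(L^q)$, with norms
\[
\|f\|_{p,q}=\Big(\sum_{j=0}^\infty\|f\|_{L^q(j,j+1)}^p\Big)^{1/p}.
\]
After work on power-decaying potentials by Kiselev \cite{K96}, Christ--Kiselev \cite{CK98} and Remling \cite{R98}, it was proved by Christ--Kiselev \cite{CKwkb} that the excluded set has Lebesgue measure zero if $V\in\ell^p(L^1)$ with $p<2$. Bounds on its Hausdorff dimension are due to Remling \cite{R00} and Christ--Kiselev \cite{CKcmp}. Luki\'c--Wang \cite{LW} extended both kinds of result to potentials which are only locally in $H^{-1}$. The purpose of this paper is to prove their theorems by a short and elementary argument.

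The setting is that of \cite{HM,LSW,LW}. The potential is a distribution $V=\sigma'+\tau$, where $\sigma\in L^2_\loc([0,\infty))$ and $\tau\in L^1_\loc([0,\infty))$ are real and
\begin{equation}\label{decay}
\int_j^{j+1}(\sigma^2+|\tau|)\to0,\qquad j\to\infty.
\end{equation}
Put $Q=\tau-\sigma^2$. An eigensolution $u$ at energy $E$ and its quasiderivative $u^{[1]}$ are locally absolutely continuous functions satisfying
\begin{equation}\label{system}
u'=u^{[1]}+\sigma u,\qquad (u^{[1]})'=-\sigma u^{[1]}+(Q-E)u.
\end{equation}
We write $H$ for the self-adjoint operator $u\mapsto-(u^{[1]})'-\sigma u^{[1]}+Qu$ in $L^2(0,\infty)$ with any boundary condition $u(0)\cos\alpha+u^{[1]}(0)\sin\alpha=0$. The space $\ell^p(H^{-1})$ consists of the distributions $a'+b$ with real $a\in\ell^p(L^2)$ and $b\in\ell^p(L^1)$.

\begin{definition}
A \emph{WKB solution} at $E=k^2$, $k>0$, is an eigensolution such that
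\[
\begin{pmatrix}u^{[1]}(x)\\ u(x)\end{pmatrix}
=\exp\Big(ikx-\frac{i}{2k}\int_0^x\tau\Big)\begin{pmatrix}ik\\ 1\end{pmatrix}+o(1),\qquad x\to\infty.
\]
The \emph{exceptional set} $\Lambda$ is the set of $E>0$ at which there is no WKB solution.
\end{definition}

The two main theorems of \cite{LW} can be stated as follows.

\begin{theorem}\label{thmAE}
Let $1<p<2$ and $V\in\ell^p(H^{-1})$. Then $\Lambda$ has Lebesgue measure zero, and the restriction of $H$ to its absolutely continuous subspace is unitarily equivalent to the Dirichlet Laplacian on $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thmDim}
Suppose that $(1+x)^\gamma V\in\ell^p(H^{-1})$, where $1<p\le2$, $p'=p/(p-1)$ and $0<\gamma\le1/p'$. Then $\dim_\cH\Lambda\le1-\gamma p'$, and the same bound holds for the dimension of some set carrying the singular part of the spectral measure of $H$.
\end{theorem}

The proofs in \cite{LW} construct the solution as an infinite series of iterated integrals. They invoke the multilinear maximal inequality of \cite{CKmax} with its factor $1/\sqrt{n!}$, and Liu's results \cite{Liu} on improper iterated integrals and on $L^{p'}$ bounds. The dimension bound also uses the argument of \cite{CKcmp} with an analytic family of weights.

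The closest precedent for our approach is due to Oberlin--Seeger--Tao--Thiele--Wright \cite[Appendices B and C]{OSTTW}; see also \cite{OS}. Using ideas of Lyons \cite{Lyons}, they avoid the series in the case of the nonlinear Fourier transform, where there is no WKB correction. They first upgrade the Hausdorff--Young inequality to an $r$-variation estimate. They then compare the $r$-variation of a curve in a Lie group with that of its linearization, by an induction on scales applied to pieces of small variation. For the Szeg\H{o} recursion, almost everywhere convergence can also be derived from general theorems on orthogonal series, see \cite{Denisov}, but we know of no version of that argument which accommodates the WKB correction.

Our proof uses no series expansion, maximal operator or variation norm. We take a real eigensolution and combine its Pr\"ufer variables into one complex function $\zeta$, which obeys $\zeta'=Fe^{-2i\Im\zeta}$ with an explicit coefficient $F$. The half-line is bisected repeatedly, at points independent of the energy. On each interval we freeze the factor $e^{-2i\Im\zeta}$ at the left endpoint. Because this factor has modulus one, the total errors in consecutive generations satisfy a \emph{linear} inequality,
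\[
r_{n-1}\le(1+2s_n)r_n+s_n^2,
\]
where $s_n$ is the $\ell^2$ norm of the integrals of $F$ over the intervals of generation $n$. This can be iterated without any smallness assumption. An $L^2$ estimate in $k$ shows that $s_n$ decays geometrically on average, and Theorem~\ref{thmAE} follows. Theorem~\ref{thmDim} is obtained by averaging against a Frostman measure instead.

Several ingredients are borrowed. The adapted bisection and the quantity $\sum ns_n$ come from \cite{CKmax,CKwkb}, and Lemma~\ref{lemL2} is the standard $L^2$ estimate of the subject, cf.\ \cite{CK98,CKwkb,Liu}. Pr\"ufer variables for \eqref{system} appear in \cite{LSW}. Lemma~\ref{lemDec} and, up to sign, the coefficient $F$ are from \cite{LW}. The splitting identity \eqref{split} is the basis of Young integration \cite{Young,Lyons,Davie}, and Lemma~\ref{lemKey} can be viewed as an elementary a priori bound for a Young equation with a Besov-type driver; see \cite{FS} for the general theory. Its last step is the Rademacher--Menshov chaining argument. Testing against measures of fractional dimension follows \cite{R00}, and \eqref{sobolev} is used as in Gallagher's proof of the large sieve \cite{Gallagher}. The simplification comes from running Young's splitting in Pr\"ufer variables, directly on the Christ--Kiselev intervals.

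All of these steps are proved below. We quote only Frostman's lemma, for Theorem~\ref{thmDim}, and the basic facts about $H$ listed before Lemma~\ref{lemSpec}, for the spectral conclusions.

\section{Choosing a decomposition of the potential}

\begin{lemma}\label{lemDec}
The set $\Lambda$ is the same for all decompositions $V=\sigma'+\tau$ obeying \eqref{decay}. If $(1+x)^\gamma V\in\ell^p(H^{-1})$ with $\gamma\ge0$ and $1\le p\le2$, then one of them satisfies
\begin{equation}\label{hyp}
\sigma\in L^2(0,\infty),\qquad (1+x)^\gamma(|\sigma|+|Q|)\in\ell^p(L^1).
\end{equation}
\end{lemma}

\begin{proof}
Any other decomposition has the form $(\sigma+\theta,\tau-\theta')$ with $\theta$ locally absolutely continuous, and $\sup_{[j,j+1]}|\theta|\le\int_j^{j+1}(|\theta|+|\theta'|)\to0$. Substitution in \eqref{system} shows that it has the same eigensolutions, with quasiderivatives $u^{[1]}-\theta u$. The integral $\int_0^x\tau$ changes by $\theta(0)+o(1)$. So a WKB solution for one decomposition is a constant multiple of a WKB solution for the other.

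If $(1+x)^\gamma V=a'+b$ with $a\in\ell^p(L^2)$ and $b\in\ell^p(L^1)$, take
\[
\sigma=(1+x)^{-\gamma}a,\qquad \tau=(1+x)^{-\gamma}b+\gamma(1+x)^{-\gamma-1}a.
\]
Then $(1+x)^\gamma(|\sigma|+|\tau|+\sigma^2)\le(1+\gamma)|a|+|b|+a^2$. Since $\ell^p(L^2)\subset\ell^p(L^1)\cap L^2$ and $L^1\subset\ell^p(L^1)$, both \eqref{decay} and \eqref{hyp} hold.
\end{proof}

\section{A criterion for WKB solutions at a fixed energy}

\begin{definition}
Let $\omega:[0,\infty)\to[0,1)$ be an increasing homeomorphism. For $n\ge1$, let $\cD_n$ consist of the compact intervals
\[
\omega^{-1}\big([(j-1)2^{-n},\,j2^{-n}]\big),\qquad 1\le j<2^n.
\]
For $F\in L^1_\loc([0,\infty))$, put
\[
s_n(F)=\Big(\sum_{I\in\cD_n}\Big|\int_IF\Big|^2\Big)^{1/2}.
\]
\end{definition}

The unbounded interval $j=2^n$ is left out. Each $I\in\cD_n$ is the union of a left part $I_-$ and a right part $I_+$, both in $\cD_{n+1}$. The next lemma is the whole nonlinear part of the argument.

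\begin{lemma}\label{lemKey}
If $\sum_n n\,s_n(F)<\infty$, then every locally absolutely continuous solution of
\begin{equation}\label{prufer}
\zeta'=Fe^{-2i\Im\zeta}
\end{equation}
has a finite limit as $x\to\infty$.
\end{lemma}

\begin{proof}
Write $s_n=s_n(F)$ and $g=e^{-2i\Im\zeta}$, so that $|g|=1$ and $|g(y)-g(x)|\le2|\zeta(y)-\zeta(x)|$. For $I=[x,y]$ define
\[
A(I)=\int_IF,\qquad R(I)=\int_IF(t)\big(g(t)-g(x)\big)\,dt.
\]
By \eqref{prufer},
\begin{equation}\label{trivial}
|\zeta(y)-\zeta(x)|\le|A(I)|+|R(I)|,\qquad |R(I)|\le2\Big(\int_I|F|\Big)^2.
\end{equation}
If $I\in\cD_{l-1}$ has parts $I_-=[x,\xi]$ and $I_+=[\xi,y]$, then
\begin{equation}\label{split}
R(I)=R(I_-)+R(I_+)+\big(g(\xi)-g(x)\big)A(I_+).
\end{equation}
Here $|g(\xi)-g(x)|\le2|A(I_-)|+2|R(I_-)|$ and $|A(I_+)|\le s_l$, so
\[
|R(I)|\le(1+2s_l)\big(|R(I_-)|+|R(I_+)|\big)+|A(I_-)|^2+|A(I_+)|^2.
\]
Fix $J\in\cD_n$. For $l\ge n$, let $r_l$ be the sum of $|R(I)|$ over the intervals $I\in\cD_l$ contained in $J$. Summing the last inequality gives
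\begin{equation}\label{recursion}
r_{l-1}\le(1+2s_l)r_l+s_l^2,\qquad l>n.
\end{equation}
The mesh of these partitions of $J$ tends to zero, so \eqref{trivial} gives
\[
r_l\le2\Big(\int_J|F|\Big)\max_{I\in\cD_l,\,I\subset J}\int_I|F|\to0,\qquad l\to\infty.
\]
Iterating \eqref{recursion}, we get $|R(J)|=r_n\le P\sum_{l>n}s_l^2$, where $P=\prod_{l\ge1}(1+2s_l)<\infty$. By \eqref{trivial}, the increment of $\zeta$ across any $J\in\cD_n$ therefore has modulus at most
\[
d_n=s_n+P\sum_{l>n}s_l^2,\qquad\text{and}\qquad \sum_nd_n\le\sum_ns_n+P\sum_l l\,s_l^2<\infty.
\]

Given $x\ge0$, let $x_n=\omega^{-1}(2^{-n}\lfloor2^n\omega(x)\rfloor)$. Then $x_n\to x$, and $[x_{n-1},x_n]$ is either a point or a member of $\cD_n$. Hence $|\zeta(x)-\zeta(x_N)|\le\sum_{n>N}d_n$ for every $N$. All $x\ge\omega^{-1}(1-2^{-N})$ have the same $x_N$, so $\zeta$ satisfies the Cauchy criterion at infinity.
\end{proof}

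To apply this to eigensolutions, define for $k>0$
\begin{equation}\label{defF}
\phi(x,k)=kx-\frac1{2k}\int_0^xQ,\qquad F_k(x)=\Big(\frac{iQ(x)}{2k}-\sigma(x)\Big)e^{-2i\phi(x,k)}.
\end{equation}

\begin{lemma}\label{lemWKB}
Let $\sigma\in L^2(0,\infty)$ and $k>0$. If $\sum_nn\,s_n(F_k)<\infty$ for some $\omega$, then $k^2\notin\Lambda$.
\end{lemma}

\begin{proof}
For a real eigensolution $u$ at energy $k^2$, put $w=u^{[1]}+iku$ and $Z=e^{-i\phi}w$. By \eqref{system},
\[
w'=ikw-\sigma\ol w+Q\,\frac{w-\ol w}{2ik},\qquad\text{so}\qquad Z'=F_k\ol Z.
\]
If $u$ is nontrivial, then $Z$ never vanishes, and a continuous branch $\zeta$ of $\log Z$ solves \eqref{prufer} with $F=F_k$. By Lemma~\ref{lemKey}, $Z$ has a finite nonzero limit.

The real-linear map $u\mapsto Z(\infty)$ from the two-dimensional space of real eigensolutions to $\mathbb C$ is thus injective, hence onto. Let $u_1,u_2$ be the preimages of $ik$ and $k$. Taking real and imaginary parts of $w=e^{i\phi}Z(\infty)+o(1)$, we find that $u=u_1+iu_2$ obeys
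\[
u=e^{i\phi}+o(1),\qquad u^{[1]}=ike^{i\phi}+o(1).
\]
Multiplying $u$ by $\exp(-\frac i{2k}\int_0^\infty\sigma^2)$ gives a WKB solution.
\end{proof}

For $V\in\ell^1(H^{-1})$ we have $|\zeta'|=|F_k|\in L^1$ for every $k$, so the same proof gives $\Lambda=\emptyset$ without Lemma~\ref{lemKey}. This is the short-range theorem of \cite{LW}.

The passage from WKB solutions to spectral measures is standard. We include a direct argument in the spirit of \cite{Simon}, based on the following facts.
\begin{itemize}
\item[(i)] Under \eqref{decay}, the essential spectrum of $H$ is $[0,\infty)$ \cite[Lemma 1.7]{LSW}.
\item[(ii)] $H$ is unitarily equivalent to multiplication by $E$ in $L^2(\nu)$, where the spectral measure $\nu$ is the measure in the Herglotz representation of the Weyl function $m$. For $\Im z>0$, the Weyl solution $\psi$ at energy $z$ satisfies
\[
|\psi(0)|^2+|\psi^{[1]}(0)|^2=1+|m(z)|^2,\qquad \Im z\int_0^\infty|\psi|^2=\Im m(z);
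\]
see \cite{EGNT} and \cite[Section 2]{LSW}.
\item[(iii)] As for any Herglotz function, the absolutely continuous part of $\nu$ has density $\pi^{-1}\Im m(E+i0)$, and the singular part is carried by $\{E:\Im m(E+i0)=\infty\}$.
\end{itemize}

\begin{lemma}\label{lemSpec}
The singular part of $\nu$ is carried by the union of $\Lambda$ and a countable set. If $\Lambda$ has Lebesgue measure zero, then the absolutely continuous part of $\nu$ is equivalent to Lebesgue measure on $(0,\infty)$.
\end{lemma}

\begin{proof}
By (i), the restriction of $\nu$ to $(-\infty,0]$ is carried by a countable set. By (iii), it suffices to show that $\Im m(E+i/L)$ stays between two positive constants as $L\to\infty$, whenever there is a WKB solution $u$ at $E=k^2$.

The Wronskian $\ol uu^{[1]}-\ol{u^{[1]}}u$ is constant, and so equals its limit $2ik$. Thus $u,\ol u$ give a fundamental matrix of \eqref{system} which is bounded and has a bounded inverse. Integrating $(u^2)'=2iku^2+2\sigma u^2+o(1)$ shows that $\int_0^Lu^2=o(L)$, while $\int_0^L|u|^2=L+o(L)$. Consequently there is $c>0$ such that, for large $L$, all eigensolutions $v$ at $E$ obey
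\[
\int_0^L|v|^2\ge cL\big(|v(0)|^2+|v^{[1]}(0)|^2\big).
\]
Let $\psi$ be the Weyl solution at $z=E+i/L$, and choose $v$ with the same initial data. Variation of parameters gives $|\psi-v|\le CL^{-1}\int_0^L|\psi|$ on $[0,L]$. By Cauchy--Schwarz and (ii),
\[
cL\big(1+|m(z)|^2\big)\le\int_0^L|v|^2\le(1+C)^2\int_0^\infty|\psi|^2=(1+C)^2L\Im m(z).
\]
This bounds $\Im m(z)$ from above and from below.
\end{proof}

\section{An $L^2$ estimate and an adapted bisection}

From now on, $f$ denotes a compactly supported integrable function on $[0,\infty)$, constants $C$ do not depend on $f$, and
\[
Sf(k)=\int_0^\infty f(x)e^{-2i\phi(x,k)}\,dx.
\]

\begin{lemma}\label{lemL2}
For every compact interval $K\subset(0,\infty)$, we have $\|Sf\|_{L^2(K)}\le C\|f\|_{2,1}$.
\end{lemma}

\begin{proof}
Let $a=\min K$, and choose $\eta\in C_c^\infty((a/2,\infty))$ with $\eta\ge\chi_K$. Expanding $\int\eta|Sf|^2$ gives
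\[
\int_K|Sf|^2\le\iint|f(x)f(y)\cK(x,y)|\,dx\,dy,\qquad
\cK(x,y)=\int\eta(k)e^{-2i(\phi(x,k)-\phi(y,k))}\,dk.
\]
For $x\ne y$ we have $\phi(x,k)-\phi(y,k)=(x-y)\Phi(k)$, where $\Phi(k)=k-c/(2k)$ and $c$ is the mean of $Q$ between $x$ and $y$. By \eqref{decay}, there is $L$ such that $|c|\le a^2/4$ whenever $|x-y|\ge L$. In that case $\Phi'\ge1/2$ on $\supp\eta$, and $\Phi'',\Phi'''$ are bounded there uniformly in $x,y$. Two integrations by parts then give $|\cK(x,y)|\le C|x-y|^{-2}$. Since $\cK$ is bounded, $|\cK(x,y)|\le C(1+|x-y|)^{-2}$ for all $x,y$. With $b_j=\int_j^{j+1}|f|$ and $2b_jb_l\le b_j^2+b_l^2$, we conclude that
\[
\int_K|Sf|^2\le C\sum_{j,l}\frac{b_jb_l}{(1+|j-l|)^2}\le C\sum_jb_j^2.\qedhere
\]
\end{proof}

The next lemma reduces both theorems to a linear estimate for $S$.

\begin{lemma}\label{lemNull}
Assume \eqref{hyp} with $1<p<2$ and $\gamma\ge0$. There is a Borel set $B\subset(0,\infty)$ with $\Lambda\subset\{k^2:k\in B\}$ which has the following property. If $\mu$ is a finite Borel measure with compact support in $(0,\infty)$ and
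\begin{equation}\label{linear}
\|Sf\|_{L^2(\mu)}\le C\|(1+x)^\gamma f\|_{p,1}\qquad\text{for all }f,
\end{equation}
then $\mu(B)=0$.
\end{lemma}

\begin{proof}
Let $\rho=(1+x)^\gamma(|\sigma|+|Q|)+e^{-x}$ and $\rho_j=\int_j^{j+1}\rho$. Since $\rho>0$, the formula
\[
\omega(x)=\|\rho\|_{p,1}^{-p}\int_0^x\rho_{\lfloor t\rfloor}^{\,p-1}\rho(t)\,dt
\]
defines an increasing homeomorphism of $[0,\infty)$ onto $[0,1)$. For $I\in\cD_n$,
\begin{equation}\label{adapted}
\|\rho\chi_I\|_{p,1}^p\le\sum_j\rho_j^{p-1}\int_{I\cap[j,j+1]}\rho=2^{-n}\|\rho\|_{p,1}^p.
\end{equation}
Let $B=\{k>0:\sum_nn\,s_n(F_k)=\infty\}$. It is a Borel set because each $s_n(F_k)$ is continuous in $k$, and $\Lambda\subset\{k^2:k\in B\}$ by Lemma~\ref{lemWKB}.

By \eqref{defF}, $\int_IF_k=\frac i{2k}S(Q\chi_I)(k)-S(\sigma\chi_I)(k)$. So \eqref{linear} and \eqref{adapted} give
\[
\int s_n(F_k)^2\,d\mu(k)\le C\sum_{I\in\cD_n}\|\rho\chi_I\|_{p,1}^2\le C\,2^{n(1-2/p)},
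\]
with $C$ independent of $n$. Since $p<2$, Minkowski's inequality shows that $\sum_nn\,s_n(F_k)$ belongs to $L^2(\mu)$. In particular, it is finite $\mu$-almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{thmAE}}

\begin{proof}[Proof of Theorem \ref{thmAE}]
By Lemma~\ref{lemDec}, we may assume \eqref{hyp} with $\gamma=0$. Since $\|f\|_{2,1}\le\|f\|_{p,1}$, Lemma~\ref{lemL2} shows that Lebesgue measure on any compact interval in $(0,\infty)$ satisfies \eqref{linear}. By Lemma~\ref{lemNull}, $B$ has Lebesgue measure zero, and hence so does $\Lambda$. By Lemma~\ref{lemSpec}, the absolutely continuous part of $H$ is unitarily equivalent to multiplication by $E$ in $L^2((0,\infty),dE)$, as is the Dirichlet Laplacian.
\end{proof}

\section{Proof of Theorem \ref{thmDim}}

It remains to verify \eqref{linear} for measures of fractional dimension.

\begin{lemma}\label{lemFrac}
Let $0<\beta\le1$, and let $\mu$ be a Borel measure with compact support in $(0,\infty)$ such that $\mu(I)\le|I|^\beta$ for every interval $I$. Then \eqref{linear} holds whenever $1<p<2$ and $\gamma p'>1-\beta$.
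\end{lemma}

\begin{proof}
Suppose first that $f$ is supported in $[0,N]$ with $N\ge1$, and put $M=N^{1-\beta}$. Constants below do not depend on $N$. Let $G=Sf$ and $q(x)=\int_0^xQ$. Then
\[
G'=-2iS(xf)-ik^{-2}S(qf),
\]
and $|q|\le CN$ on $[0,N]$ by \eqref{decay}. The fundamental theorem of calculus and Cauchy--Schwarz give
\begin{equation}\label{sobolev}
|G(k)|^2\le2N\int_k^{k+1/N}\big(|G|^2+N^{-2}|G'|^2\big).
\end{equation}
Fix a compact interval $K\subset(0,\infty)$ containing $\supp\mu+[0,1]$. Integrate \eqref{sobolev} against $\mu$, use $\mu([t-1/N,t])\le N^{-\beta}$, and apply Lemma~\ref{lemL2} to $f$, $xf$ and $qf$. The result is
\begin{equation}\label{L2mu}
\|Sf\|_{L^2(\mu)}^2\le2M\int_K\big(|G|^2+N^{-2}|G'|^2\big)\le CM\|f\|_{2,1}^2.
\end{equation}

Next, normalize $\|f\|_{p,1}=1$ and put $\lambda=M^{-1/p}$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to those intervals $[j,j+1)$ with $\int_j^{j+1}|f|>\lambda$. Then $|Sf_1|\le\|f_1\|_{L^1}\le\lambda^{1-p}$ and $\|f_2\|_{2,1}\le\lambda^{1-p/2}$. Since $\lambda^{1-p}=M^{1/2}\lambda^{1-p/2}=M^{1/p'}$, applying \eqref{L2mu} to $f_2$ and removing the normalization gives
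\[
\|Sf\|_{L^2(\mu)}\le CN^{(1-\beta)/p'}\|f\|_{p,1}.
\]

For general $f$, apply this to the restrictions of $f$ to the sets $\{2^l\le1+x<2^{l+1}\}$, with $N=2^{l+1}$, and sum:
\[
\|Sf\|_{L^2(\mu)}\le C\sum_{l\ge0}2^{l((1-\beta)/p'-\gamma)}\,\|(1+x)^\gamma f\|_{p,1}.
\]
The series converges because $\gamma p'>1-\beta$.
\end{proof}

We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mattila}. If a Borel set $B\subset\mathbb R$ has positive $\beta$-dimensional Hausdorff measure, then there is a nonzero Borel measure $\mu$ with compact support contained in $B$ such that $\mu(I)\le|I|^\beta$ for all intervals $I$.

\begin{proof}[Proof of Theorem \ref{thmDim}]
By Lemmas~\ref{lemDec} and~\ref{lemSpec}, it suffices to show that \eqref{hyp}, with $1<p\le2$ and $0<\gamma\le1/p'$, implies $\dim_\cH\Lambda\le1-\gamma p'$.

Let $p<2$, and let $B$ be the set from Lemma~\ref{lemNull}. Suppose that $1-\gamma p'<\beta<\dim_\cH B$ for some $\beta$. Then $0<\beta<1$, and Frostman's lemma gives a measure $\mu$ with $\mu(B)>0$ to which Lemma~\ref{lemFrac} applies. This contradicts Lemma~\ref{lemNull}. As $k\mapsto k^2$ is locally Lipschitz, we obtain $\dim_\cH\Lambda\le\dim_\cH B\le1-\gamma p'$.

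Let $p=2$, so that $0<\gamma\le1/2$. For $r<2$ close to $2$, put $\delta=2/r-1$; then $0<\gamma-\delta\le1/r'$. The sequence $(1+j)^{-\delta}$ lies in $\ell^{2/\delta}$, and $1/r=1/2+\delta/2$. By H\"older's inequality, \eqref{hyp} therefore holds with $(r,\gamma-\delta)$ in place of $(p,\gamma)$. The previous case gives $\dim_\cH\Lambda\le1-(\gamma-\delta)r'$, and letting $r\uparrow2$ yields $\dim_\cH\Lambda\le1-2\gamma$.
\end{proof}

\end{document}
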